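# Hamiltonicity of Linear and Star Variants of Leaf Powers is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A leaf power is a graph whose vertices are the leaves of a tree and whose edges are the pairs of leaves within a fixed distance. Leaf powers generalize interval graphs and have mim-width 1. Hamiltonian Cycle was long believed to be NP-hard at mim-width 1, but the proof turned out to be broken, and Bergougnoux and Jaffke [2025] recovered hardness only at linear mim-width 26. In this paper, we use geometric models of leaf powers to show that Hamiltonian Cycle and Hamiltonian Path are NP-complete on linear leaf powers and on graphs with a star NeS model, even for split graphs. This lowers 26 to the optimal value 1. We also prove NP-completeness on two-directional orthogonal ray graphs and on rooted directed path graphs.

## 1 Introduction

Leaf powers go back to Nishimura, Ragde and Thilikos [17], who used them to model closeness of species in a phylogenetic tree. They include the interval graphs and the rooted directed path graphs [5], they are strongly chordal, and they have mim-width 1 [12]. Recognizing them is NP-complete [8]. Once a tree is given, however, the bound on mim-width makes many problems easy, such as Dominating Set [6] and Feedback Vertex Set [13]. We ask whether Hamiltonian Cycle is one of these problems.

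Earlier work approaches this question from two sides. The first is the study of subclasses of chordal and chordal bipartite graphs. Hamiltonian Cycle is polynomial on interval graphs [14] and convex bipartite graphs [15]. It is NP-complete on undirected path graphs [3], directed path graphs [16], strongly chordal split graphs and chordal bipartite graphs [15]. Narasimhan [16] left the case of *rooted* directed path graphs open in 1989, and a hardness proof was announced in a preprint of Panda and Pradhan [18].

The second side is the study of width parameters. Building on the reduction of [18], Jaffke, Kwon and Telle [13] stated that the problem is NP-complete on graphs of linear mim-width 1. Bergougnoux and Jaffke [2] later reported that this hardness proof is broken, and gave a new one for linear mim-width 26. To our knowledge, 26 is the best bound with a valid proof, even for non-linear mim-width. This leaves open all smaller widths, the leaf powers and the rooted directed path graphs.

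We settle all these cases. Our tools are the two models that Bergougnoux, Høgemo, Telle and Vatshelle [1] used to recognize restricted leaf powers in polynomial time.

The first model describes *linear leaf powers*, whose tree is a weighted caterpillar. The key idea of [1] is to view an interval as a midpoint and a length. This identifies linear leaf powers with blue-red interval graphs [10], also known as co-threshold tolerance graphs. We read the midpoint and the half-length as coordinates in the plane. The difference in length between the two intervals of an edge then has the same total along every alternating Hamiltonian cycle. This lets us force the short edges of a planar drawing and forbid the long ones.

We obtain NP-completeness on split linear leaf powers and on two-directional orthogonal ray graphs (Theorem 9), and hence at linear mim-width 1 (Corollary 12). We know of no earlier hardness claim for either of the two classes.

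The second model is the *NeS model*, in which vertices are balls in a tree. As observed in [1], a ball through the center of a star reaches equally far along all branches but one. We show that this one exceptional branch is enough to encode satisfiability (Theorem 14). Finally, a variant of our first construction handles rooted directed path graphs (Theorem 17). All results hold when the model is part of the input.

Some ingredients are classical. Merging cycles by exchanging two edges goes back at least to Gilmore and Gomory [9]. Lemma 8 is a case of complementary slackness. Lemma 6 is close in spirit to the hardness of spanning trees with conflicting edges [7]. Adding edges that no Hamiltonian cycle can use is also the general plan of [2, 15]. We use none of the reductions in [2, 13, 18].

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. All problems considered are clearly in NP, so we only prove hardness.

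**Graph.** A graph is *split* if its vertices can be partitioned into a clique and an independent set. For disjoint $A,A'\subseteq V(G)$, let $G[A,A']$ be the bipartite graph formed by the edges of $G$ between $A$ and $A'$. The *mim-width of a linear order* on $V(G)$ is the largest size of an induced matching in $G[A,V(G)\setminus A]$, over all prefixes $A$. The *linear mim-width* of $G$ is the minimum over all orders. It is an upper bound on the mim-width, which is defined with trees in place of orders.

**Leaf power.** A *leaf root* of $G$ is a tree with leaf set $V(G)$ and rational edge weights in $[0,1]$, in which two leaves are at distance at most 1 iff they are adjacent in $G$. A *linear leaf power* is a graph with a leaf root that is a caterpillar.

**Blue-red interval graphs.** A *blue-red interval model* consists of a set $B$ of blue vertices, a set $R$ of red vertices, and a closed interval for each vertex. In the corresponding graph $G$:

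- two blue vertices are adjacent iff their intervals meet;
- a blue and a red vertex are adjacent iff the blue interval contains the red one;
- $R$ is independent.

**Theorem 1 ([1]).** *A graph has a blue-red interval model iff it is a linear leaf power. A linear leaf root can be computed from the model in polynomial time.*

The graph $G[B,R]$ is a *two-directional orthogonal ray graph* [20], that is, the bipartite crossing graph of rightward and upward rays. To see this, start a ray at the point $(a,b)$ for each interval $[a,b]$, going right if the interval is blue and up if it is red.

We identify the interval $[m-\rho,m+\rho]$ with the *point* $(m,\rho)$. We call $m$ its *column* and $\rho$ its *level*.

**Fact 2 ([1]).** *The interval $(m,\rho)$ contains the interval $(m',\rho')$ iff $|m-m'|\le\rho-\rho'$.*

**NeS model.** Consider a tree whose edges are line segments of positive length. A *ball* is the set of points within some non-negative distance of a given point. A *NeS model* represents a graph as the intersection graph of such balls. The graphs with a NeS model are exactly the leaf powers [4, 5]. In a *star NeS model* the tree is a star.

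**Hamiltonian cycles.** We use three simple observations.

**Fact 3.**

1. *If $V(G)$ is partitioned into $B$ and $R$, where $R$ is independent and $|B|=|R|$, then every Hamiltonian cycle of $G$ lies in $G[B,R]$.*
2. *Let $br$ and $b'r'$ be edges on different cycles of a 2-regular graph. Replacing them by $br'$ and $b'r$ merges these two cycles into one. We call this a* switch.
3. *If a vertex $z$ has two neighbors of degree 2, then $G$ has a Hamiltonian cycle iff $G-z$ has a Hamiltonian path.*

*Proof.* For (1), the cycle has $2|R|$ edges, and $2|R|$ distinct edges of it have an end in $R$. For (2), deleting the two edges leaves two paths, which the new edges join into a cycle. For (3), the forward direction is clear. Conversely, the two neighbors have degree 1 in $G-z$, so they are the ends of any Hamiltonian path. ∎

Each of our graphs is built around a spanning subgraph of the following kind.

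**Definition 4 (Frame).** A *frame* is a disjoint union of cycles whose vertices are alternately blue and red, together with a matching in it. The edges of the matching are *rungs*, and the other edges are *wires*. A vertex is *free* if it is an end of a rung.

A frame has equally many blue and red vertices. A free vertex lies on one wire, and every other vertex lies on two. Hence a Hamiltonian cycle that contains all wires consists of the wires and a perfect matching of the free vertices.

## 3 Linear leaf powers

In this section we first encode Hamiltonian paths of subcubic graphs by frames. We then draw such a frame in the plane of intervals.

**Definition 5 (Ladder frame).** Let $H$ be a connected graph with at least one edge and maximum degree at most 3. A *ladder frame* for $H$ is a frame with the following properties.

1. Its cycles are a *hub* $C_v$ for each vertex $v$ of $H$, and a *satellite* $S_v$ for each vertex $v$ of degree 3.
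2. Its rungs are partitioned into sequences called *ladders*, one for each edge of $H$. The ladder of $uv$ has one rung on each of $S_u,C_u,C_v,S_v$, in this order, skipping satellites that do not exist.

If $br$ and $b'r'$ are consecutive rungs of a ladder, with $b$ and $b'$ blue, then the pairs $br'$ and $b'r$ are *diagonals*. A *tour* is a cycle through all vertices of the frame that uses every wire and otherwise only rungs and diagonals.

**Lemma 6.** *A ladder frame for $H$ has a tour iff $H$ has a Hamiltonian path.*

*Proof.* (⇒) Consider a ladder $(b_1r_1,\dots,b_kr_k)$. Either the tour uses $b_1r_1$, or it uses both $b_1r_2$ and $b_2r_1$. Repeating this argument along the ladder shows that the tour arises from the frame by switching disjoint pairs of consecutive rungs.

Let $M$ be the set of edges $uv$ of $H$ for which the rungs on $C_u$ and $C_v$ are switched with each other. Only the diagonals of such switches can leave $V(C_v)\cup V(S_v)$. Since the tour is connected, so is the graph $(V(H),M)$.

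Let $v$ have degree 3. The tour must leave $S_v$. So in the ladder of some edge $e$ at $v$, the rungs on $S_v$ and $C_v$ are switched with each other. The switched pairs are disjoint, so $e\notin M$. Thus $(V(H),M)$ is connected and has maximum degree at most 2, and it contains a Hamiltonian path.

(⇐) Let $P$ be a Hamiltonian path of $H$. For each edge $uv$ of $P$, select the rungs on $C_u$ and $C_v$ in its ladder. For each vertex $v$ of degree 3, choose an edge at $v$ that is not in $P$, and select the rungs on $S_v$ and $C_v$ in its ladder.

The selected pairs are disjoint. Viewed as edges between the cycles of the frame, they form a spanning tree. If we switch them one at a time, each switch therefore merges two different cycles. The result is a tour. ∎

We need $H$ to come with a drawing. Papadimitriou and Vazirani [19] proved that Hamiltonian Cycle is NP-complete on finite induced subgraphs of the grid $\mathbb Z^2$ with maximum degree 3.

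**Lemma 7.** *Hamiltonian Path is NP-complete on connected subgraphs of the grid with maximum degree at most 3, given with their coordinates.*

*Proof.* Take an instance of the problem of [19], and let $u=(i,j)$ be the leftmost vertex of its top row. We may assume that $u$ is adjacent to both $u'=(i+1,j)$ and $(i,j-1)$, as otherwise there is no Hamiltonian cycle. Every Hamiltonian cycle then uses $uu'$.

Delete this edge, and attach the new vertex $(i+1,j+1)$ to $u'$. Now $u$ and the new vertex have degree 1. So the new graph has a Hamiltonian path iff the old one has a Hamiltonian cycle. Disconnected instances can be rejected at once. ∎

The next lemma is what allows us to ignore most edges of a blue-red interval graph. The *slack* $s(br)$ of an edge between a blue vertex $b$ and a red vertex $r$ is $\rho(b)-\rho(r)$, the difference of their levels. By Fact 2 it is non-negative.

**Lemma 8.** *Let $G$ have a blue-red interval model, and let $F$ be a 2-regular spanning subgraph of $G[B,R]$. Suppose that $F$ contains every edge of slack less than $\tau$ and no edge of slack greater than $\tau$. Then the same holds for every 2-regular spanning subgraph $Q$ of $G[B,R]$.*

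*Proof.* Every vertex lies on two edges of $Q$, so
$$\sum_{e\in E(Q)}\bigl(s(e)-\tau\bigr)=2\sum_{b\in B}\rho(b)-2\sum_{r\in R}\rho(r)-\tau\,|V(G)|.$$
The right-hand side does not depend on $Q$. For $Q=F$, the left-hand side is the sum of all the negative values $s(e)-\tau$ in $G[B,R]$. An edge set attains this value only if it contains all edges with a negative value and none with a positive value. ∎

**Theorem 9.** *Hamiltonian Cycle and Hamiltonian Path are NP-complete on split linear leaf powers and on two-directional orthogonal ray graphs, even when a model is given.*

*Proof.* Let $H$ be an instance from Lemma 7 with at least one edge. For a vertex $v=(i,j)$, set $x_v=i+j$ and $y_v=i-j$. Then $x_v+y_v$ is even, and adjacent vertices differ by exactly 1 in both $x$ and $y$.

**Rings.** The *ring* of width $w$ and height $h$ at $v$ is the set of points
$$\bigl(10x_v\pm\min\{w,\,h-|t|\},\ 16y_v+t\bigr),\qquad t=-h,\dots,h.$$
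It has one *top* point, for $t=h$, and one *bottom* point, for $t=-h$. The two signs give two *sides*, each running from the top to the bottom with one point per level. Two points that follow each other on a side are *consecutive*. Their columns differ by at most 1.

For every vertex $v$ we draw a *hub ring*, with $(w,h)=(4,14)$. If $v$ has degree 3 we also draw a *satellite ring*, with $(w,h)=(2,11)$. The sides of both rings are vertical for $|t|\le 9$.

**Claim 10.** *The rings are disjoint. If two distinct ring points differ by at most 1 in each coordinate, then they are consecutive points of one ring.*

*Proof.* Consider rings at distinct vertices $u$ and $v$. If $x_u\ne x_v$, their columns differ by at least $10-4-4=2$. If $x_u=x_v$, then $|y_u-y_v|\ge2$, and their levels differ by at least $32-14-14=4$.

Next take a hub point with parameter $t$ and a satellite point with parameter $t'$ at the same vertex, where $|t-t'|\le1$. Then
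$$\min\{4,14-|t|\}\ \ge\ \min\{4,13-|t'|\}\ =\ 2+\min\{2,11-|t'|\},$$
so their columns differ by at least 2.

Finally, two points of one ring that are not on a common side differ by at least 2 in column. Distinct points on a common side whose levels differ by at most 1 are consecutive. ◁

**Holes.** Let $uv$ be an edge of $H$ with $x_v=x_u+1$. The level $8(y_u+y_v)$ corresponds to $t=\pm8$ on the rings of both $u$ and $v$. On this level we declare the following points to be *holes*, skipping satellite rings that do not exist.

| column | $10x_u+2$ | $10x_u+4$ | $10x_u+6$ | $10x_u+8$ |
|---|---|---|---|---|
| ring | satellite of $u$ | hub of $u$ | hub of $v$ | satellite of $v$ |

The points directly above and below a hole belong to the same ring. They are not holes, because all holes have level $8$ modulo $16$.

**The graph.** At each ring point that is not a hole, we put a blue vertex unless the point is a bottom, and a red vertex unless it is a top. We then shift the whole picture upwards so that $\rho>|m|$ for every point $(m,\rho)$.

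Reading the points as intervals gives a blue-red interval model. Let $G$ be its graph. All intervals contain 0, so $B$ is a clique and $G$ is split. By Theorem 1, $G$ is a linear leaf power. The construction takes polynomial time.

We define a frame $F$ on $V(G)$ by three kinds of edges:

- a wire between the blue and the red vertex of each point that carries both;
- for any two consecutive points that are not holes, a wire from the blue vertex of the upper point to the red vertex of the lower one;
- for each hole, a rung from the blue vertex directly above it to the red vertex directly below it.

By Fact 2 these are edges of $G$, of slack 0, 1 and 2 respectively. Each ring gives one cycle of $F$. The rungs of the holes of an edge $uv$, read from left to right, form a ladder. Thus $F$ is a ladder frame for $H$.

**Claim 11.** *The edges of $G[B,R]$ with slack less than 2 are exactly the wires. The edges with slack 2 and two free ends are exactly the rungs and the diagonals.*

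*Proof.* Slacks are integers. By Fact 2, an edge of slack 0 joins two vertices at the same point. An edge of slack 1 goes from a blue vertex to a red vertex one level lower and at most one column away. By Claim 10 their points are consecutive. In both cases the edge is a wire.

Now take the free blue vertex above a hole $(m,\lambda)$ and the free red vertex below a hole $(m',\lambda')$. By Fact 2, they are joined by an edge of slack 2 iff $\lambda=\lambda'$ and $|m-m'|\le2$. For holes of the same edge of $H$, this gives exactly the rungs and diagonals.

An edge $uv$ with $x_v=x_u+1$ is determined by $x_u$ and $y_u+y_v$, since $x_u+y_u$ is even. So two different edges with holes on the same level have different values of $x_u$. Their holes are then at least 4 columns apart. ◁

By Fact 3(1), the graphs $G$ and $G[B,R]$ have the same Hamiltonian cycles. Let $Q$ be one of them. By Claim 11, Lemma 8 applies to $F$ with $\tau=2$. Hence $Q$ contains all wires, and its other edges have slack 2. These other edges join free vertices, so they are rungs or diagonals, and $Q$ is a tour.

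Conversely, every tour is a Hamiltonian cycle of $G[B,R]$ by Claim 11. By Lemma 6, each of $G$ and $G[B,R]$ has a Hamiltonian cycle iff $H$ has a Hamiltonian path.

For Hamiltonian Path, let $z$ be a vertex of maximum level. It is the blue vertex at the top of a hub ring. Its two neighbors in $F$ are red and lie one level lower. All edges at these two vertices have slack at most 1, so they are wires. Hence both vertices have degree 2, in $G$ and in $G[B,R]$. We delete $z$ from the model and apply Fact 3(3). ∎

**Corollary 12.** *Hamiltonian Cycle and Hamiltonian Path are NP-complete on graphs of linear mim-width 1, even when an order of mim-width 1 is given. This holds both for split graphs and for bipartite graphs.*

*Proof.* In a blue-red interval model, sort the vertices by left endpoint, putting blue before red in case of a tie. Let $A$ be a prefix. Every neighbor of a red vertex precedes it, so red vertices of $A$ have no neighbor outside $A$.

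Let $b\in A$ be blue, with right endpoint $a$. A red vertex outside $A$ is adjacent to $b$ iff its right endpoint is at most $a$. A blue vertex outside $A$ is adjacent to $b$ iff its left endpoint is at most $a$.

So the neighborhoods outside $A$ of the vertices of $A$ are totally ordered by inclusion, both in $G$ and in $G[B,R]$. This excludes an induced matching of size 2 across the cut, and Theorem 9 applies. ∎

The bound is optimal, since graphs of mim-width 0 have no edges.

## 4 Star NeS model

In this section we reduce from satisfiability. Consider a star with center $o$, and call its segments *branches*. The *depth* of a point is its distance from $o$. The following fact is the description of balls used in [1].

**Fact 13.** *Let $L$ be a branch and let $0\le\ell\le h$, where all branches have length at least $h$. The points of $L$ of depth at most $h$, together with all other points of depth at most $\ell$, form a ball. We denote it by $T(L,h,\ell)$.*

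*Proof.* Take the center on $L$ at depth $(h-\ell)/2$, and the radius $(h+\ell)/2$. ∎

Tovey [21] showed that SAT is NP-complete when every variable occurs at most three times. After eliminating pure literals and negating some variables, each variable has one negative occurrence and one or two positive occurrences. If it has only one positive occurrence, we list that occurrence twice.

**Theorem 14.** *Hamiltonian Cycle and Hamiltonian Path are NP-complete on split graphs with a star NeS model, even when the model is given.*

*Proof.* Let $\varphi$ be a formula as above, with variables $x_1,\dots,x_n$, where $n\ge1$, and with no empty clause.

**The frame.** The frame $F$ has a cycle $Z_0$, and a cycle $Z_K$ for each clause $K$. Each variable $x_j$ has four rungs:

- $(j,0)$ lies on $Z_0$;
- $(j,1)$ and $(j,2)$ lie on the cycles of the clauses of its two positive occurrences;
- $(j,3)$ lies on the cycle of the clause of its negative occurrence.

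Each cycle that has received an odd number of rungs gets one additional *dummy* rung. A rung $g$ has a blue end $b_g$ and a red end $r_g$.

Let $g_1,\dots,g_{2s}$ be the rungs assigned to one cycle. We call $\{g_1,g_2\},\dots,\{g_{2s-1},g_{2s}\}$ *blue pairs*, and $\{g_2,g_3\},\dots,\{g_{2s},g_1\}$ *red pairs*. Number all blue pairs of the frame from $1$ to $M$, and likewise all red pairs. Let $\beta(g)$ and $\gamma(g)$ be the numbers of the blue pair and the red pair containing $g$.

The wires are the edges of the following paths:
$$b_g\,p_g\,c_i\,p_{g'}\,b_{g'}\quad\text{for the $i$-th blue pair }\{g,g'\},$$
$$r_g\,e_g\,q_i\,e_{g'}\,r_{g'}\quad\text{for the $i$-th red pair }\{g,g'\}.$$
The new vertices $c_i$ and $e_g$ are blue, and $p_g$ and $q_i$ are red. Together with the rungs, these paths form the announced cycles.

**The model.** Put $D=M+4n+3$. Set $\delta(j,a)=M+4j+a$ for the rung $(j,a)$, and $\delta(g)=M+1$ for a dummy rung $g$. Thus $M<\delta(g)\le D$ for every rung. Also set
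$$\kappa(j,0)=\delta(j,3),\qquad \kappa(j,1)=\kappa(j,3)=\delta(j,0),\qquad \kappa(j,2)=\delta(j,1),$$
and $\kappa(g)=0$ for a dummy rung $g$.

The star has a branch $L_g$ for each rung $g$ and one more branch $L_0$, all of length $D+M$. Red vertices are balls of radius 0.

| red vertex | position | blue vertex | ball |
|---|---|---|---|
| $q_i$ | on $L_0$ at depth $i$ | $e_g$ | $T(L_g,\delta(g),\gamma(g))$ |
| $r_g$ | on $L_g$ at depth $\delta(g)$ | $b_g$ | $T(L_g,D+\beta(g),\kappa(g))$ |
| $p_g$ | on $L_g$ at depth $D+\beta(g)$ | $c_i$ | center $o$, radius $D+i$ |

Let $G$ be the intersection graph. The red points are distinct and all blue balls contain $o$, so $G$ is split. The table shows that $G$ contains $F$. By Fact 3(1), a Hamiltonian cycle uses only edges between blue and red vertices.

Write $b_{j,a}$ and $r_{j,a}$ for the ends of the rung $(j,a)$. The vertex $b_{j,a}$ is not adjacent to any $r_{j',a'}$ with $j'>j$. Within one variable, the adjacencies are
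$$
\begin{aligned}
b_{j,0}&:\ r_{j,0},\,r_{j,1},\,r_{j,2},\,r_{j,3}; &\qquad b_{j,1}&:\ r_{j,0},\,r_{j,1};\\
b_{j,2}&:\ r_{j,0},\,r_{j,1},\,r_{j,2}; & b_{j,3}&:\ r_{j,0},\,r_{j,3}.
\end{aligned}\tag{1}
$$

**Claim 15.** *Every Hamiltonian cycle $Q$ of $G$ contains all wires and all dummy rungs. For each $j$, its remaining edges match $b_{j,0},\dots,b_{j,3}$ to $r_{j,0},\dots,r_{j,3}$.*

*Proof.* The neighbors of $p_g$ are $b_g$ and the vertices $c_i$ with $i\ge\beta(g)$. We treat the blue pairs in the order $i=M,\dots,1$. When we reach the $i$-th pair $\{g,g'\}$, every $c_{i'}$ with $i'>i$ already has its two edges in $Q$. So $Q$ contains the path $b_g\,p_g\,c_i\,p_{g'}\,b_{g'}$.

The red neighbors of $e_g$ are $r_g$ and the vertices $q_i$ with $i\le\gamma(g)$. The same argument, in the order $i=1,\dots,M$, shows that $Q$ contains the path of each red pair.

For a dummy rung $g$, the only red neighbors of $b_g$ are $p_g$ and $r_g$. So $Q$ uses this rung.

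The remaining edges of $Q$ form a perfect matching between the vertices $b_{j,a}$ and the vertices $r_{j,a}$. The four red ends of $x_n$ can only be matched to the four blue ends of $x_n$. We continue in the same way with $x_{n-1},\dots,x_1$. ◁

We now show that $G$ has a Hamiltonian cycle iff $\varphi$ is satisfiable.

(⇒) Let $Q$ be a Hamiltonian cycle. Set $x_j$ to true iff $Q$ uses the rung $(j,3)$. Suppose that $x_j$ is false. By Claim 15 and (1), $b_{j,3}$ is matched to $r_{j,0}$. This forces $b_{j,1}r_{j,1}$ and then $b_{j,2}r_{j,2}$. So if $Q$ avoids the rung $(j,1)$ or $(j,2)$, then $x_j$ is true.

Let $K$ be a clause. The cycle $Q$ contains all wires and dummy rungs of $Z_K$, but it cannot contain all of $Z_K$. Hence it avoids some rung $(j,a)$ of $Z_K$. If $a\in\{1,2\}$, then $K$ contains $x_j$ and $x_j$ is true. If $a=3$, then $K$ contains $\neg x_j$ and $x_j$ is false. Thus $K$ is satisfied.

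(⇐) Take a satisfying assignment. For each clause $K$, select one rung of $Z_K$ that corresponds to a true literal. For each $j$, the set of $a$ such that $(j,a)$ is selected is either $\{3\}$ or a subset of $\{1,2\}$.

Start from $F$, and process the selected rungs of each variable in increasing order of $a$. To process $(j,a)$, switch it with the current non-wire edge at $b_{j,0}$. There are two cases:

- That edge is $b_{j,0}r_{j,0}$. The switch creates $b_{j,0}r_{j,a}$ and $b_{j,a}r_{j,0}$.
- We have $a=2$ and that edge is $b_{j,0}r_{j,1}$. The switch creates $b_{j,0}r_{j,2}$ and $b_{j,2}r_{j,1}$.

All these edges are listed in (1). Each switch merges a still untouched cycle $Z_K$ into the cycle that contains the vertices of $Z_0$. We end with a Hamiltonian cycle.

For Hamiltonian Path, note that the two vertices $p_g$ with $\beta(g)=M$ have degree 2 and are adjacent to $c_M$. We delete $c_M$ and apply Fact 3(3). ∎

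**Corollary 16.** *Under the Exponential Time Hypothesis, neither problem can be solved in time $2^{o(N)}$ on $N$-vertex split graphs with a given star NeS model. In particular, this bound holds for graphs of mim-width 1.*

*Proof.* Under this hypothesis, 3-SAT has no algorithm that is subexponential in the number of variables and clauses [11]. The reduction of [21] increases this size by a constant factor, and our graph has $10M=O(n)$ vertices. ∎

## 5 Rooted directed path graphs

A *rooted directed path graph* is the intersection graph of a family of downward paths in a rooted tree. We use ladder frames again. No planar drawing is needed this time.

**Theorem 17.** *Hamiltonian Cycle and Hamiltonian Path are NP-complete on rooted directed path graphs, even when a representation in a caterpillar is given.*

*Proof.* Let $H$ be an instance from Lemma 7 with at least one edge. Definition 5 prescribes the ladders of a ladder frame for $H$, and the cycle on which each rung lies. Number these rungs $1,\dots,N$ so that each ladder is a run of consecutive integers, in its own order.

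Let $\sigma$ be a permutation of $[N]$ whose orbits are the sets of rungs assigned to the same cycle. For $g\in[N]$, let $g^-$ and $g^+$ be the smallest and the largest of $g-1,g,g+1$ that lie in the ladder of $g$.

The tree consists of the downward path
$$z_N,\dots,z_1,r_N,\dots,r_1,$$
rooted at $z_N$, and of two leaves for each $g$. The leaf $p_g$ is a child of $r_{g^-}$, and the leaf $q_g$ is a child of $r_g$. This tree is a caterpillar.

Each node, viewed as a one-node path, is a red vertex. For each $g$ there are four blue vertices:

- $b_g$, the path from $r_{g^+}$ down to $p_g$;
- $c_g$, the path from $z_g$ down to $p_g$;
- $d_g$, the path from $z_g$ down to $q_{\sigma(g)}$;
- $e_g$, the path from $r_g$ down to $q_g$.

Let $G$ be the intersection graph. It contains the frame whose rungs are the edges $b_gr_g$ and whose wires form the paths
$$b_g\,p_g\,c_g\,z_g\,d_g\,q_{\sigma(g)}\,e_{\sigma(g)}\,r_{\sigma(g)},\qquad g\in[N].$$
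By the choice of $\sigma$, this is a ladder frame for $H$. The vertex $b_g$ is adjacent to $r_h$ iff $g^-\le h\le g^+$. So the edges between free blue and free red vertices are exactly the rungs and diagonals. In particular, every tour is a Hamiltonian cycle of $G$.

Conversely, let $Q$ be a Hamiltonian cycle of $G$. The red vertices are independent, so $Q$ alternates between the colors by Fact 3(1). Each of $p_g$, $q_g$ and $e_g$ has exactly two neighbors of the other color. Hence $Q$ contains all wires at these vertices.

The neighbors of $z_g$ are the vertices $c_h$ and $d_h$ with $h\ge g$. We treat $g=N,\dots,1$ in turn. For $h>g$, each of $c_h$ and $d_h$ is already joined in $Q$ to its leaf and to $z_h$. So $Q$ uses $c_gz_g$ and $z_gd_g$.

Thus $Q$ contains all wires and is a tour. By Lemma 6, $G$ has a Hamiltonian cycle iff $H$ has a Hamiltonian path.

Finally, $p_N$ and $z_N$ have degree 2 and are both adjacent to $c_N$. Deleting $c_N$ gives the result for Hamiltonian Path, by Fact 3(3). ∎

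## 6 Conclusion

We have shown that Hamiltonian Cycle and Hamiltonian Path are NP-complete on both variants of leaf powers studied in [1], on two-directional orthogonal ray graphs and on rooted directed path graphs. Hardness thus starts at linear mim-width 1. On interval graphs, Hamiltonian Cycle is polynomial, so allowing red intervals already makes it hard.

Our constructions suggest two further problems.

- **Problem 1.** Can Hamiltonian Cycle be solved in time $2^{o(N)}$ on $N$-vertex linear leaf powers? Corollary 16 rules this out for star NeS models under the Exponential Time Hypothesis. The construction of Section 3 starts from a planar instance, so it gives no such bound.
- **Problem 2.** Is Hamiltonian Cycle polynomial on star NeS models with a fixed number of branches? Two branches give the interval graphs, whereas the construction of Section 4 uses one branch per rung.

## References

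[1] B. Bergougnoux, S. Høgemo, J. A. Telle, M. Vatshelle. Recognition of linear and star variants of leaf powers is in P. WG 2022. arXiv:2105.12407.

[2] B. Bergougnoux, L. Jaffke. Hamiltonicity parameterized by mim-width is (indeed) para-NP-hard. IPEC 2025.

[3] A. A. Bertossi, M. A. Bonuccelli. Hamiltonian circuits in interval graph generalizations. *Inf. Process. Lett.* 23, 1986.

[4] E. Bibelnieks, P. M. Dearing. Neighborhood subtree tolerance graphs. *Discrete Appl. Math.* 43, 1993.

[5] A. Brandstädt, C. Hundt, F. Mancini, P. Wagner. Rooted directed path graphs are leaf powers. *Discrete Math.* 310, 2010.

[6] B.-M. Bui-Xuan, J. A. Telle, M. Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. *Theor. Comput. Sci.* 511, 2013.

[7] A. Darmann, U. Pferschy, J. Schauer, G. J. Woeginger. Paths, trees and matchings under disjunctive constraints. *Discrete Appl. Math.* 159, 2011.

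[8] M. Dupré la Tour, M. Lafond, N. Ndiaye. Recognizing leaf powers and pairwise compatibility graphs is NP-complete. SODA 2026. arXiv:2510.19763.

[9] P. C. Gilmore, R. E. Gomory. Sequencing a one state-variable machine: a solvable case of the traveling salesman problem. *Oper. Res.* 12, 1964.

[10] M. C. Golumbic, N. L. Weingarten, V. Limouzy. Co-TT graphs and a characterization of split co-TT graphs. *Discrete Appl. Math.* 165, 2014.

[11] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.

[12] L. Jaffke, O. Kwon, T. J. F. Strømme, J. A. Telle. Mim-width III. Graph powers and generalized distance domination problems. *Theor. Comput. Sci.* 796, 2019.

[13] L. Jaffke, O. Kwon, J. A. Telle. A unified polynomial-time algorithm for Feedback Vertex Set on graphs of bounded mim-width. STACS 2018.

[14] J. M. Keil. Finding Hamiltonian circuits in interval graphs. *Inf. Process. Lett.* 20, 1985.

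[15] H. Müller. Hamiltonian circuits in chordal bipartite graphs. *Discrete Math.* 156, 1996.

[16] G. Narasimhan. A note on the Hamiltonian circuit problem on directed path graphs. *Inf. Process. Lett.* 32, 1989.

[17] N. Nishimura, P. Ragde, D. M. Thilikos. On graph powers for leaf-labeled trees. *J. Algorithms* 42, 2002.

[18] B. S. Panda, D. Pradhan. NP-completeness of Hamiltonian cycle problem on rooted directed path graphs. arXiv preprint, 2008.

[19] C. H. Papadimitriou, U. V. Vazirani. On two geometric problems related to the travelling salesman problem. *J. Algorithms* 5, 1984.

[20] A. M. S. Shrestha, S. Tayu, S. Ueno. On orthogonal ray graphs. *Discrete Appl. Math.* 158, 2010.

[21] C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.* 8, 1984.
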